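\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sW}{{\mathscr W}}
\newcommand{\SL}{{\mathrm{SL}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Continuum Anderson Models, from Scratch]{Positive Lyapunov Exponents and Large Deviations for Continuum Anderson Models, from Scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Bucaj, Damanik, Fillman, Gerbuz, VandenBoom, Wang, and Zhang: off a discrete set of energies, a nontrivial 1D continuum Anderson model has a positive Lyapunov exponent and obeys a locally uniform Large Deviation Theorem. Both conclusions come from one inequality at a finite scale. The proof does not use F\"urstenberg's theorem, stationary measures, ergodic theorems, or the Borg--Marchenko theorem.
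\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
In one dimension, disorder makes transfer matrices grow exponentially.

How much work lies behind this principle depends on the model. On the lattice, localization was proved by Kunz--Souillard \cite{KS} for absolutely continuous single-site distributions and by Carmona--Klein--Martinelli \cite{CKM} for general ones. In the continuum the growth can fail at special energies, and Damanik--Sims--Stolz \cite{DSS} used inverse scattering to show that these energies form a discrete set.

Bucaj, Damanik, Fillman, Gerbuz, VandenBoom, Wang, and Zhang \cite{Briefly} found a shorter route that applies to more models, and they added a Large Deviation Theorem (LDT). Their argument links three substantial results, which it quotes. The Borg--Marchenko theorem, in the form given in \cite{Simon}, produces noncommuting transfer matrices. F\"urstenberg's theorem \cite{F} gives positivity. The LDT is supplied by \cite[Theorem~3.1]{Loc}, which has predecessors in \cite{LePage, Tsay}.

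In this note we prove the same theorem without any of the three. We compare the expected logarithmic growth $a_n$ of the norm with the expected logarithmic growth $b_n$ of the worst initial vector. A few random steps scatter the worst direction into many well separated directions, which must be almost equally bad. But a matrix can fall far short of its norm on only one of these. Hence $b_n/a_n$ comes arbitrarily close to $1$, and this yields both positivity and the LDT. The uniqueness statement needed from inverse spectral theory takes one application of Plancherel's theorem. Beyond textbook analysis, the only result we quote is the Azuma--Hoeffding inequality.

Several ideas are borrowed. From \cite{Briefly} we keep the exceptional set, the comparison of two concatenations through a uniqueness theorem, and the use of an elliptic energy. The uniform convergence of expected growth rates over all directions is classical, and is usually proved with stationary measures \cite{BL, FK}. The closest approach without them that we know is that of Gorodetski--Kleptsyn \cite{GK}, who treat non-stationary products; they compare vectors with norms through a theorem on the dissolving of atoms, and prove positivity separately by entropy. Deducing an LDT from the Azuma--Hoeffding inequality is standard; see \cite[Section~4]{AEV}. Our uniqueness proof begins with the Wronskian identity used by Gesztesy--Simon \cite{GS}, who continue with transformation kernels; another short proof, by Bennewitz \cite{Ben}, uses the Phragm\'en--Lindel\"of principle. We instead absorb the error term by a large exponential weight, as one does with Carleman estimates. We have not found this last step, or the derivation of positivity from the ratio $b_n/a_n$, in the literature.

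\subsection{Main Result}
The model is that of \cite{Briefly}. Given $0<\delta\le m$, let
\[
\sW=\bigcup_{\delta\le s\le m}L^2[0,s),
\]
where all functions are real-valued, and put $\ell(f)=s$ for $f\in L^2[0,s)$. We give $\sW$ the metric $|\ell(f)-\ell(g)|+\|f-g\|_{L^2}$, with functions extended by zero.\footnote{Any topology that makes the transfer matrix a continuous function on $\sW$ works equally well, for instance that of the disjoint union.} Let $f\star g$ denote the function on $[0,\ell(f)+\ell(g))$ formed by $f$ followed by $g$. We consider Borel probability measures $\widetilde\mu$ on $\sW$ that are bounded and nontrivial in the following sense:
\begin{gather}
\widetilde\mu\text{-}\operatorname{ess\,sup}\|f\|_{L^2}<\infty, \tag{Bd}\label{Bd}\\
f_1\star f_2\ne f_2\star f_1 \text{ in $L^2$ for some } f_1,f_2\in\supp\widetilde\mu. \tag{NC}\label{NC}
\end{gather}
Let $\Omega=\sW^{\bbZ}$ and $\mu=\widetilde\mu^{\bbZ}$. Laying the pieces of $\omega\in\Omega$ end to end gives the potential of the random operator $H_\omega=-\partial_x^2+V_\omega$.

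For $V\in L^2[0,T)$ and $E\in\bbC$, the transfer matrix $A^E(V)\in\SL(2,\bbC)$ sends $(u(0),u'(0))^\top$ to $(u(T),u'(T))^\top$ for every solution of $-u''+Vu=Eu$. The cocycle and its \emph{Lyapunov exponent} are
\[
A_n^E(\omega)=A^E(\omega_{n-1})\cdots A^E(\omega_0),
\qquad
L(E)=\lim_{n\to\infty}\frac1n\int_\Omega\log\|A_n^E(\omega)\|\,d\mu(\omega),
\]
with the Euclidean operator norm. We prove the following, which is \cite[Theorem~1.1]{Briefly}.

\begin{theorem}\label{t:main}
Assume \eqref{Bd} and \eqref{NC}. Then there is a set $D\subset\bbR$ without accumulation points such that $L(E)>0$ for every $E\in\bbR\setminus D$. Moreover, given a compact $K\subset\bbR\setminus D$ and $\varepsilon>0$, there are $C,\eta>0$ such that
\begin{equation}\label{eq:LDT}
\mu\left\{\omega:\left|\frac1n\log\|A_n^E(\omega)\|-L(E)\right|\ge\varepsilon\right\}\le Ce^{-\eta n}
\qquad\text{for all } n\ge1,\ E\in K.
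\end{equation}
\end{theorem}

\section{Proof of Theorem}

\subsection{A Finite-Scale Substitute for F\"urstenberg's Theorem}\label{ss:finite}

Let $g_1,g_2,\ldots$ be independent matrices with a common compactly supported law $\nu$ on $\SL(2,\bbR)$, and put $A_0=I$ and $A_n=g_n\cdots g_1$. Define
\[
a_n=\bbE\log\|A_n\|,\qquad
\phi_n(v)=\bbE\log\frac{\|A_nv\|}{\|v\|},\qquad
b_n=\min_{v\neq0}\phi_n(v).
\]
We regard $\phi_n$ as a continuous function on $\bbR\bbP^1$. Since $\|g^{-1}\|=\|g\|\ge1$ on $\SL(2,\bbR)$, we have $|\phi_n|\le a_n$. Conditioning on the first $k$ matrices gives
\begin{equation}\label{eq:cocycle}
\phi_{k+n}(v)=\phi_k(v)+\bbE\,\phi_n(A_kv).
\end{equation}
Thus $b_n$ is superadditive, while $a_n$ is subadditive. So $L=\lim a_n/n$ exists, and $qb_n\le b_{qn}\le a_{qn}\le qa_n$ for all $q\ge1$. Dividing by $q$ and letting $q\to\infty$, we get
\begin{equation}\label{eq:sandwich}
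b_n\le nL\le a_n.
\end{equation}

\begin{theorem}\label{t:ratio}
Suppose that $\supp\nu$ contains matrices $M_1,M_2$ with
\begin{equation}\label{eq:generic}
\tr M_1\cdot\tr M_2\cdot\det[M_1,M_2]\ne0,
\end{equation}
where $[M_1,M_2]=M_1M_2-M_2M_1$. Then for every $\theta\in(0,1)$ there is an $N\ge1$ with
\[
b_N>\theta a_N.
\]
In particular, $L\ge b_N/N>0$.
\end{theorem}

\begin{proof}
Let $S$ be the semigroup generated by $M_1$ and $M_2$. If $g\in S$ is a word of length $k$, then $A_k$ lies in any given neighborhood of $g$ with positive probability. The first two steps are familiar: one is linear algebra, and the other is a first-passage argument in the manner of L\'evy and Ottaviani.

\smallskip
\noindent\emph{Step 1: $S$ is unbounded, and its orbits in $\bbR\bbP^1$ are infinite.}
If $S$ is bounded, then the union $U$ of the images of the open unit disk under $S$ is bounded and open. Each $g\in S$ maps $U$ into itself and preserves area, so $gU=U$ up to a null set. The positive definite matrix $Q=\int_U xx^\top dx$ therefore satisfies $gQg^\top=Q$, that is, $Q^{-1/2}gQ^{1/2}$ is a rotation. Then $M_1$ and $M_2$ commute, contrary to \eqref{eq:generic}.

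A finite orbit is permuted by $S$. If it has at least three points, then the permutation determines the matrix up to sign, so $S$ is finite, which we have excluded. If it has at most two, then $M_1^2$ and $M_2^2$ share an eigenvector. This vector is annihilated by $[M_1^2,M_2^2]$, which equals $\tr M_1\cdot\tr M_2\cdot[M_1,M_2]$ by Cayley--Hamilton. Again \eqref{eq:generic} is contradicted.

\smallskip
\noindent\emph{Step 2: The sequence $a_n$ is unbounded.}
Given $R>0$, let $\tau$ be the first $j$ with $\log\|A_j\|>R$. By Step~1, $\bbP(\log\|A_k\|>2R)>0$ for some $k$. Almost surely, one of the independent blocks $A_{(i+1)k}A_{ik}^{-1}$ then has norm greater than $e^{2R}$, and this forces $\tau<\infty$. On the event $\{\tau=j\}$, where $j\le n$, we have
\[
R<\log\|A_j\|\le\log\|A_n\|+\log\|g_n\cdots g_{j+1}\|,
\]
and the last term is independent of that event. Hence
\[
R\,\bbP(\tau\le n)\le a_n+\sum_{j\le n}\bbP(\tau=j)\,a_{n-j}\le2\sup_j a_j.
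\]
Letting $n\to\infty$ gives $\sup_ja_j\ge R/2$.

\smallskip
\noindent\emph{Step 3: Comparison of $b_n$ with $a_n$.}
Let $v_n\in\bbR\bbP^1$ minimize $\phi_n$. From now on, $n$ runs through a subsequence along which $a_n\to\infty$ and $v_n$ converges to some $v$. Fix an integer $r\ge3$ with $1-2/r>\theta$. By Step~1, we can fix pairwise disjoint closed arcs $J_1,\dots,J_r\subset\bbR\bbP^1$, each with a point of the orbit $Sv$ in its interior.

For each $i$, continuity of the action provides $k\ge1$ and $p>0$ such that $\bbP(A_kv_n\in J_i)\ge p$ for all large $n$. Since $\phi_n-b_n\ge0$ everywhere,
\[
p\Big(\min_{J_i}\phi_n-b_n\Big)
\le\bbE\,\phi_n(A_kv_n)-\phi_n(v_n)
=\bbE\,\phi_k(A_nv_n)-\phi_k(v_n)
\le2a_k.
\]
The equality holds because the left side of \eqref{eq:cocycle} is symmetric in $k$ and $n$. So there are nonrandom unit vectors $x_i=x_i(n)$, with directions in $J_i$, such that
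\begin{equation}\label{eq:allbad}
\phi_n(x_i)\le b_n+O(1)\qquad\text{as }n\to\infty,\quad i=1,\dots,r.
\end{equation}

The arcs are a positive distance apart, so every unit vector is a combination of any two of the $x_i$ with uniformly bounded coefficients. Hence there is a $c>0$, independent of $n$, such that $\max(\|gx_i\|,\|gx_j\|)\ge c\|g\|$ for all $g\in\SL(2,\bbR)$ and $i\ne j$. Thus $r-1$ of the numbers $\|gx_i\|$ are at least $c\|g\|$. The remaining one is at least $\|g\|^{-1}$, so
\[
\prod_{i=1}^r\|gx_i\|\ge c^{r-1}\|g\|^{r-2}.
\]
Put $g=A_n$, take logarithms and expectations, and use \eqref{eq:allbad}. The result is
\[
rb_n\ge(r-2)a_n-O(1).
\]
Since $a_n\to\infty$ and $1-2/r>\theta$, we eventually have $b_n>\theta a_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The matrix $A^E(V)$ is the solution operator of a linear system with coefficient matrix $\left[\begin{smallmatrix}0&1\\V-E&0\end{smallmatrix}\right]$. By the usual iteration and Gronwall's inequality, $A^E(w)$ is entire in $E$, real for real $E$, and continuous in $w\in\sW$, and
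\begin{equation}\label{eq:gronwall}
\log\|A^E(w)\|\le m(1+|E|)+\sqrt m\,\|w\|_{L^2}.
\end{equation}
For real $E$, the law $\nu_E$ of $A^E(\omega_0)$ is therefore compactly supported in $\SL(2,\bbR)$ by \eqref{Bd}, and its support contains
\[
M_j(E):=A^E(f_j),\qquad j=1,2,
\]
where $f_1,f_2$ come from \eqref{NC}. We need one more fact about these matrices.

\begin{theorem}\label{t:Delta}
Under \eqref{NC}, the entire function
\[
\Delta(E)=\tr M_1(E)\cdot\tr M_2(E)\cdot\det[M_1(E),M_2(E)]
\]
is not identically zero.
\end{theorem}

We first deduce the main result. The Azuma--Hoeffding inequality \cite{Azuma, Hoeffding} states that a martingale with $Y_0=0$ and $|Y_{j+1}-Y_j|\le d$ for all $j$ satisfies
\begin{equation}\label{eq:azuma}
\bbP(|Y_q|\ge t)\le2\exp\big(-t^2/(2qd^2)\big),\qquad q\ge1,\ t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $D$ be the set of real zeros of $\Delta$. It has no accumulation points by Theorem~\ref{t:Delta}, and $L>0$ on $\bbR\setminus D$ by Theorem~\ref{t:ratio}.

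Now fix $K$ and $\varepsilon$. By \eqref{Bd} and \eqref{eq:gronwall}, there is a $\Gamma>0$ with $\sup_{E\in K}\log\|A^E(w)\|\le\Gamma$ for almost every $w$. By compactness, it suffices to prove \eqref{eq:LDT} in a neighborhood in $K$ of a given $E_0\in K$. We use the notation of Section~\ref{ss:finite} for $\nu_E$, suppressing $E$. Since $a_n\le n\Gamma$, Theorem~\ref{t:ratio} with $\theta$ close to $1$ gives an $N$ such that
\begin{equation}\label{eq:gap}
a_N-b_N<\varepsilon N/4
\end{equation}
at $E_0$. By dominated convergence, $a_N$ is continuous in $E$ and $\phi_N(v)$ is jointly continuous on $K\times\bbR\bbP^1$. So \eqref{eq:gap} holds in a neighborhood of $E_0$.

For $E$ in this neighborhood and a unit vector $v$, set
\[
Y_q(v)=\log\|A_{qN}v\|-\sum_{j=0}^{q-1}\phi_N(A_{jN}v).
\]
By independence, this is a martingale in $q$. It starts at $0$, and its increments are bounded by $2N\Gamma$. Each term of the sum lies in $[b_N,a_N]$, as does $NL$ by \eqref{eq:sandwich}. For $n\ge N$ and $q=\lfloor n/N\rfloor$, it follows that
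\[
\big|\log\|A_nv\|-nL\big|\le|Y_q(v)|+\varepsilon n/4+2N\Gamma,
\]
where the last term accounts for the final $n-qN$ steps. For the standard basis $e_1,e_2$, the numbers $\log\|A_n\|$ and $\max_i\log\|A_ne_i\|$ differ by at most $\log\sqrt2<1$. Once $\varepsilon n/4\ge2N\Gamma+1$, the event in \eqref{eq:LDT} thus forces $|Y_q(e_i)|\ge\varepsilon n/2$ for $i=1$ or $i=2$. By \eqref{eq:azuma}, its probability is at most
\[
4\exp\left(-\frac{\varepsilon^2n}{32N\Gamma^2}\right).
\]
Enlarging the constant $4$ covers the finitely many remaining values of $n$.
\end{proof}

For Theorem~\ref{t:Delta} we use two consequences of a standard estimate on solutions. Part~(b) is the statement that \cite{Briefly} obtains from the Borg--Marchenko theorem.

\begin{lemma}\label{l:ode}
Let $V,V_1,V_2\in L^2[0,T)$ be real-valued.
\begin{enumerate}
\item[(a)] $\tr A^{t^2}(V)=2\cos(tT)+O(1/t)$ as $t\to+\infty$.
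\item[(b)] If $A^E(V_1)=A^E(V_2)$ for all $E\in\bbC$, then $V_1=V_2$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\neq0$ with $\Re z\ge0$, let $u=e^{zx}h$ solve $-u''+Vu=-z^2u$ with $u(0)=1$ and $u'(0)=z$. Then $h''+2zh'=Vh$, $h(0)=1$, and $h'(0)=0$, so
\[
h'(x)=\int_0^xe^{-2z(x-y)}V(y)h(y)\,dy,
\qquad
h(x)=1+\int_0^x\frac{1-e^{-2z(x-y)}}{2z}V(y)h(y)\,dy.
\]
The exponentials have modulus at most $1$. Hence $\|h-1\|_\infty\le\|V\|_{L^1}\|h\|_\infty/|z|$, which gives $\|h\|_\infty\le2$ when $|z|\ge2\|V\|_{L^1}$. Therefore
\begin{equation}\label{eq:h}
h=1+O(1/|z|),\qquad h'=O(1)\qquad\text{as }|z|\to\infty,
\end{equation}
uniformly for $x\in[0,T]$ and $\Re z\ge0$.

(a) Take $z=it$. The real matrix $A^{t^2}(V)$ sends $(1,it)^\top$ to $(u(T),u'(T))^\top$, so its trace is the real part of
\[
u(T)+\frac{u'(T)}{it}=e^{itT}\left(2h(T)+\frac{h'(T)}{it}\right)=2e^{itT}+O(1/t).
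\]

(b) Let $u_j=e^{zx}h_j$ be the solution above for $V_j$. The Wronskian $u_1'u_2-u_1u_2'$ vanishes at $0$, and by hypothesis also at $T$. Integrating its derivative gives $\int_0^T(V_1-V_2)u_1u_2\,dx=0$. Write $z=\sigma+it$ and $F(x)=e^{2\sigma x}(V_1(x)-V_2(x))$. For all large $\sigma$ and all real $t$, \eqref{eq:h} and Cauchy--Schwarz give
\[
\left|\int_0^TFe^{2itx}\,dx\right|
=\left|\int_0^TFe^{2itx}(1-h_1h_2)\,dx\right|
\le\frac{C\|F\|_{L^2}}{\sqrt{\sigma^2+t^2}},
\]
with $C$ independent of $\sigma$ and $t$. Square this and integrate over $t\in\bbR$. By Plancherel's theorem,
\[
\pi\|F\|_{L^2}^2\le\frac{\pi C^2}{\sigma}\|F\|_{L^2}^2.
\]
Taking $\sigma>C^2$ shows that $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Delta}]
It suffices to show that none of the three entire factors of $\Delta$ vanishes identically. For the traces this follows from Lemma~\ref{l:ode}(a), which also shows that $|\tr M_1|<2$ on some open real interval. The transfer matrices of $f_1\star f_2$ and $f_2\star f_1$ are $M_2M_1$ and $M_1M_2$, so $[M_1,M_2]\not\equiv0$ by \eqref{NC} and Lemma~\ref{l:ode}(b). By analyticity, there is a real $E$ at which both $|\tr M_1|<2$ and $[M_1,M_2]\ne0$. At this energy, in a suitable real basis,
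\[
M_1=\begin{bmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{bmatrix},
\qquad
M_2=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\qquad
[M_1,M_2]=\sin\alpha\begin{bmatrix}-b-c&a-d\\a-d&b+c\end{bmatrix}.
\]
The commutator is real, symmetric, traceless, and nonzero, so its determinant is negative.
\end{proof}

\end{document}
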